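# Envy-Freeness up to One Good under Matroid Constraints on the Dichotomous Preference Domain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of indivisible goods when every good must be assigned, every bundle must be independent in a common matroid, and each agent either approves a good or does not. Under base-orderable matroids, allocations that are envy-free up to one good (EF1) were known to exist for at most three agents. We show that they exist for any number of agents, that they can be chosen to maximize welfare, and that they can be found in polynomial time. Moreover, some lottery over such allocations is exactly envy-free. The same results hold for arbitrary matroids whenever no approved good has to be wasted. Our mechanism applies the linear programming approach of the Constrained Serial Rule to the agents' spending at supporting prices, and its analysis uses a new basis exchange lemma.

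## 1 Introduction

When indivisible goods are divided without money, some envy is usually unavoidable. The standard remedy is to ask for *envy-freeness up to one good* (EF1): any envy must disappear once a single good is removed from the envied bundle (Lipton et al., 2004; Budish, 2011). With additive valuations and no constraints, letting the agents pick in turns achieves this.

Many applications restrict the bundles that an agent may hold. A doctor may work at most one shift per day and four per week. A referee may receive a limited number of papers from each area and a limited number overall. Matroids capture such restrictions. In these applications the goods also cannot be thrown away, since every shift must be staffed and every paper reviewed. Whether a complete and feasible EF1 allocation exists under every matroid that admits a complete and feasible allocation is a central open question in constrained fair division (Biswas and Barman, 2018; Cookson and Shah, 2026).

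The known answers restrict the matroid, the number of agents, or the differences between agents. Biswas and Barman (2018) settle partition matroids. Cookson and Shah (2026) settle transversal matroids, and laminar matroids with three agents. Bérczi, Liu, Reis and Tarnawski (2026) settle identical valuations, building on Akrami, Liu, Raj and Végh (2026).

The question is open even for *dichotomous* preferences, also called binary valuations. Dror, Feldman and Segal-Halevi (2023) studied this domain for *base-orderable* matroids, a class that contains all partition, laminar and transversal matroids. They proved that EF1 allocations exist for three agents. To our knowledge, the case of four or more agents has remained open. In this paper, we resolve it.

### 1.1 Our Contributions

Our main result is that, under any base-orderable matroid, any number of agents with dichotomous preferences have a complete and feasible EF1 allocation. The allocation can be chosen to maximize welfare and can be computed in polynomial time. There is also a lottery over welfare-maximizing EF1 allocations that is exactly envy-free in expectation. The results carry over to chores.

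We also go beyond base-orderable matroids. All of these guarantees hold for an arbitrary matroid, provided that some allocation gives each approved good to an agent who approves it. With no assumption at all, we obtain an envy-free lottery over welfare-maximizing allocations. These extensions rest on a basis exchange lemma (Lemma 3) that keeps prescribed goods in place and bounds how many approved goods move.

Our mechanism, the *Priced Serial Rule*, takes its key idea from the Constrained Serial Rule of Shende (2020). That rule solves a sequence of linear programs over the whole feasible set. In each round it makes a promise to a minimal set of bottleneck agents, and envy-freeness follows because an envious agent could escape her bottleneck through a swap. We keep this structure, but change both the quantity that is equalized and the swap.

We do not settle the question for general additive valuations. For dichotomous preferences one case also remains, which we discuss in Section 3.4.

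### 1.2 Other Related Work

If goods may be discarded, our model is a special case of matroid rank valuations, for which leximin allocations are EF1 and maximize welfare (Benabbou et al., 2021; Babaioff, Ezra and Feige, 2021). These allocations need not extend to complete ones. For complete allocations under base-orderable matroids, Cookson, Ebadian and Shah (2025) obtain a 1/2-approximation of EF1 for additive valuations. Under the constraint of equal bundle sizes, Kawase and Mahara (2026) and Cookson, Shah and Verma (2026) obtain EF1 together with efficiency.

Combining ex-ante envy-freeness with ex-post EF1 is the aim of Aziz, Freeman, Shah and Vaish (2024). Efficient and envy-free lotteries exist under very general constraints by a fixed-point argument (Cole and Tao, 2021), but that argument gives no ex-post guarantee. Their ordinal counterparts can fail to exist even under partition matroids (Kawase, Sumita and Yokoi, 2023).

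Several of our tools have earlier sources. Welfare-preserving swaps between two bundles appear in Dror et al. (2023). Certifying EF1 through nearly equal spending is due to Barman, Krishnamurthy and Vaish (2018). The case $Q=\emptyset$ of Lemma 3 is, up to complementation, the exchange theorem of Akrami et al. (2026). Lemma 3 without its upper bound follows from a theorem of Oki and Schwarcz (2025), who also give a common generalization of their theorem and equitability for matroids representable in characteristic zero. We prove the lemma directly for all matroids.

## 2 Model and Preliminaries

Let $N$ be a set of $n$ agents, $E$ a finite set of goods, and $M$ a matroid of rank $r$ on $E$, given by an independence oracle. An *allocation* $A=(A_i)_{i\in N}$ is a partition of $E$ into independent sets. We assume that at least one exists.

Agent $i$ approves a set $L_i\subseteq E$ and values a bundle $S$ at $v_i(S)=|S\cap L_i|$. Her envy towards agent $j$ is
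$$e_{ij}(A)=v_i(A_j)-v_i(A_i).$$

**Definition 1 (Fairness).** An allocation $A$ is *EF1* if $e_{ij}(A)\le 1$ for all $i,j\in N$. A lottery over allocations is *envy-free* if the expectation of $e_{ij}$ is at most $0$ for all $i,j\in N$.

**Definition 2 (Efficiency).** An allocation is *optimal* if it maximizes the welfare $\sum_i v_i(A_i)$. We write $\mathcal A$ for the set of optimal allocations.

Every lottery over $\mathcal A$ is Pareto efficient, both ex ante and ex post. Our ex-post guarantee needs one of the following two conditions.

**Definition 3 (Base-orderable).** A matroid is *base-orderable* if for any two bases $B,B'$ there is a bijection $\pi:B\to B'$ such that $B-x+\pi(x)$ and $B'-\pi(x)+x$ are bases for every $x\in B$.

**Definition 4 (Waste-free).** An instance is *waste-free* if some allocation gives every good in $\bigcup_i L_i$ to an agent who approves it.

We use three standard facts (see Schrijver, 2003, Chapters 39 and 41).

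* **(F1)** If $B,B'$ are bases and $x\in B\setminus B'$, there is $y\in B'\setminus B$ such that $B-x+y$ and $B'-y+x$ are bases.
* **(F2)** Let $B$ be a base, $U\subseteq B$ and $V\subseteq E\setminus B$ with $|U|=|V|$. Join $x\in U$ to $y\in V$ whenever $B-x+y$ is a base. If $B-U+V$ is a base, this graph has a perfect matching. If the graph has exactly one perfect matching, then $B-U+V$ is a base.
* **(F3)** (Frank, 1981.) Given two matroids with a common base and integer weights $w$, one can compute in polynomial time a maximum-weight common base $I$ and integer weights with $w=w_1+w_2$, such that $I$ is a maximum $w_1$-weight base of the first matroid and a maximum $w_2$-weight base of the second.

**Padding.** We may assume that $|E|=nr$, so that every bundle is a base. Otherwise, add $nr-|E|$ dummy goods that nobody approves. Let $M'$ be the direct sum of $M$ with the free matroid on the dummies, and truncate $M'$ to rank $r$. Every allocation can be filled up with dummies, and deleting the dummies reverses this. Envy, welfare and waste-freeness are unchanged.

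We use Definition 3 only for disjoint bases, and padding preserves this property. Indeed, $M'$ is base-orderable if $M$ is. Let $I,J$ be disjoint independent sets of $M'$ of size $r$. Extend them to maximal independent subsets $I\cup J_0$ and $J\cup I_0$ of $I\cup J$, where $I_0\subseteq I$ and $J_0\subseteq J$. Then $|I_0|=|J_0|$. The two extensions have the same span, so one set $C$ extends both to bases of $M'$. A bijection between these bases as in Definition 3 must fix their common elements $I_0\cup J_0\cup C$. It therefore maps $I\setminus I_0$ onto $J\setminus J_0$. Complete it by any bijection from $I_0$ to $J_0$. Each resulting swap between $I$ and $J$ produces two subsets of bases of $M'$, as required.

**Prices.** We call $p\in\mathbb Z^E$ a *price vector* if, for every $A\in\mathcal A$ and every agent $i$, the bundle $A_i$ maximizes $v_i(B)-p(B)$ over all bases $B$. Let $\sigma_i$ denote this maximum.

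A price vector always exists. Allocations are the common bases of two matroids on $N\times E$: the direct sum of $n$ copies of $M$, and the partition matroid that assigns each good once. Apply (F3) with $w(i,g)=v_i(\{g\})$ to obtain an optimal allocation $A$. Put $p(g)=\max_i w_2(i,g)$, and note that the owner of $g$ in $A$ attains this maximum. For every base $B$,
$$v_i(B)-p(B)\le\sum_{g\in B}w_1(i,g)\le\sum_{g\in A_i}w_1(i,g)=v_i(A_i)-p(A_i).$$
The sum of $v_i(A_i)-p(A_i)$ over all agents is the welfare minus $p(E)$. Hence every other optimal allocation also attains all $n$ maxima.

In a waste-free instance, the optimal allocations are exactly those described in Definition 4. The indicator vector of $\bigcup_i L_i$ is then a price vector with $\sigma_i=0$ for all $i$. We always choose this price vector in waste-free instances.

For $A\in\mathcal A$, the *spending* of agent $i$ is $s_i(A)=p(A_i)=v_i(A_i)-\sigma_i$. Since $A_j$ is a base, we have $v_i(A_j)-p(A_j)\le\sigma_i$, that is,
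$$e_{ij}(A)\le s_j(A)-s_i(A).\tag{1}$$
We write $\mathcal A^*$ for the set of optimal allocations that minimize $\sum_i s_i(A)^2$.

## 3 The Priced Serial Rule

We first recall how the Constrained Serial Rule works. It raises the shares of all agents together, for as long as a linear program certifies that a feasible assignment remains. It then finds a minimal set of agents that prevents further progress, promises them the level reached, and continues. This set plays the role of the bottleneck set of Katta and Sethuraman (2006).

Two difficulties arise in our setting. The first is that equalizing utilities does not prevent envy. An agent may be forced to hold goods that only others approve. These goods make her bundle enviable without raising her own utility. We therefore equalize spending, which by (1) bounds the envy of every agent at once.

The second difficulty is the swap. In the model of Shende (2020), two agents of the same type can trade any two objects without affecting feasibility. Under a matroid, moving one good may force many others to move. We need an exchange that helps the envious agent and loses no welfare. For EF1, it must also be small enough that it does not widen the spending gap between the two agents.

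We now describe the linear program. Fix a nonempty family $\mathcal F\subseteq\mathcal A$, and let $\Delta\mathcal F$ be the set of lotteries over it. For $y\in\Delta\mathcal F$, let $\bar s_i(y)$ be the expected spending of agent $i$. A *promise* is a pair $(i,\gamma)$, which requires $\bar s_i(y)\ge\gamma$. For $S\subseteq N$ and a set $P$ of promises, define
$$
\begin{aligned}
LP(S,P)=\max\ \ &\lambda\\
\text{s.t.}\ \ &\bar s_i(y)\ge\lambda &&\forall i\in S,\\
&\bar s_i(y)\ge\gamma &&\forall (i,\gamma)\in P,\\
&y\in\Delta\mathcal F.
\end{aligned}
$$
We set $LP(\emptyset,P)=+\infty$.

### 3.1 Mechanism

The mechanism takes the family $\mathcal F$ as a parameter. We will use $\mathcal F=\mathcal A^*$ for base-orderable matroids and waste-free instances, and $\mathcal F=\mathcal A$ in general. In round $k$, the set $R^k$ contains the agents who have not yet received a promise.

> **Algorithm 1: The Priced Serial Rule**
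>
> Set $R^1=N$ and $P^1=\emptyset$. For $k=1,2,\dots$, while $R^k\neq\emptyset$:
>
> 1. Compute $\lambda^k=LP(R^k,P^k)$.
> 2. Choose an inclusion-minimal $S^k\subseteq R^k$ with $LP(S^k,P^k)=\lambda^k$.
> 3. Set $P^{k+1}=P^k\cup\{(i,\lambda^k):i\in S^k\}$ and $R^{k+1}=R^k\setminus S^k$.
>
> Return any lottery in $\Delta\mathcal F$ that keeps all the promises.

**Example 1.** There are two agents and six categories of two goods each. An agent may hold one good per category. Each of the first three categories contains one *contested* good, approved by both agents, and one good approved by neither. All goods in the last three categories are approved by agent 1 only. Every allocation has welfare 6.

Equalizing utilities would give all three contested goods to agent 2. Both agents would then have utility 3, but agent 1 would value the other bundle at 6.

Instead, give the contested goods price 1 and all other goods price 0. This is a price vector, with $\sigma_1=3$ and $\sigma_2=0$. The allocations in $\mathcal A^*$ have spending $(1,2)$ or $(2,1)$, and all of them are EF1. In the first round $\lambda^1=3/2$. Either agent alone could reach 2, so $S^1=\{1,2\}$. The outcome uses each spending vector with probability $1/2$ and is envy-free.

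### 3.2 Properties

We first check that the mechanism is well defined.

**Proposition 1.** *Algorithm 1 stops after at most $n$ rounds and returns a lottery over $\mathcal F$. The values $\lambda^k$ are nondecreasing.*

*Proof.* The first program is feasible because $\mathcal F$ is nonempty. An optimal lottery for $LP(R^k,P^k)$ keeps the promises in $P^{k+1}$ and gives every agent in $R^{k+1}$ at least $\lambda^k$. So the promises remain satisfiable, and $\lambda^{k+1}\ge\lambda^k$. Each $S^k$ is nonempty because $\lambda^k$ is finite. ∎

We next prove four lemmas. The first is the bottleneck lemma of Shende (2020), adapted to our program. We include a short proof.

**Lemma 1.** *Suppose that $y\in\Delta\mathcal F$ keeps the promises in $P^k$ and that $\bar s_i(y)\ge\lambda^k$ for all $i\in S^k$. Then $\bar s_i(y)=\lambda^k$ for all $i\in S^k$.*

*Proof.* Suppose that $\bar s_h(y)>\lambda^k$ for some $h\in S^k$. By minimality of $S^k$, some lottery $z$ keeps the promises in $P^k$ and gives every agent in $S^k-h$ more than $\lambda^k$. For small $\varepsilon>0$, the lottery $(1-\varepsilon)y+\varepsilon z$ keeps these promises and gives every agent in $S^k$ more than $\lambda^k$. This contradicts $LP(S^k,P^k)=\lambda^k$. ∎

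The next two lemmas concern matroids only. For disjoint bases $B,B'$, the *exchange digraph* $D$ has vertex set $B\cup B'$. It has an arc $(u,v)$ from $u\in B$ to $v\in B'$ if $B-u+v$ is a base. It has an arc $(u,v)$ from $u\in B'$ to $v\in B$ if $B'-u+v$ is a base. We write $D[W]$ for the subgraph induced by $W$.

To *pivot* on an arc $(u,v)$ is to contract $v$ and delete $u$.

**Lemma 2.** *After a pivot on $(u,v)$, the sets $B\setminus\{u,v\}$ and $B'\setminus\{u,v\}$ are disjoint bases of the minor. If $(u',v')$ is an arc of their exchange digraph, then either $(u',v')$ is an arc of $D$, or both $(u',v)$ and $(u,v')$ are arcs of $D$.*

*Proof.* By symmetry, assume $u\in B$. The sets $B-u+v$ and $B'$ are bases that contain $v$ and avoid $u$, which gives the first claim.

If $u'\in B'$, then the arc $(u',v')$ says that $B'-u'+v'$ is a base of the original matroid, so it is an arc of $D$. If $u'\in B$, then it says that $B-\{u,u'\}+\{v,v'\}$ is a base. By (F2), arcs of $D$ match $\{u,u'\}$ to $\{v,v'\}$. The two possible matchings give the two alternatives. ∎

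The following lemma supplies the swap. In its application, $B$ is the bundle of an envious agent and $B'$ is the bundle she envies. The sets $X$ and $Q$ contain goods that their owners must keep, and $Y$ contains the goods that cause the envy.

**Lemma 3.** *Let $B,B'$ be disjoint bases of a matroid. Let $X\subseteq B$, and let $Y,Q\subseteq B'$ be disjoint, with $|Y|>|X|$. Then there are $U\subseteq B\setminus X$ and $V\subseteq B'\setminus Q$ such that $B-U+V$ and $B'-V+U$ are bases and*
$$1\le|V\cap Y|\le|Q|+1 .$$
*If the matroid is base-orderable, $U$ and $V$ can be taken to be singletons.*

*Proof.* In the base-orderable case, take the bijection $\pi$ of Definition 3. Since $|Y|>|X|$, some $x\in B\setminus X$ has $\pi(x)\in Y$. Take $U=\{x\}$ and $V=\{\pi(x)\}$. We treat the general case in three steps.

*Step 1: For any $W\subseteq B$ and $Q\subseteq B'$, if $D[W\cup(B'\setminus Q)]$ is acyclic, then $|W|\le|Q|$.*

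We use induction on $|W|$. The case $W=\emptyset$ is trivial. Otherwise, fix a topological order of this subgraph. By (F1), any element of $W$ lies on a directed cycle of length two in $D$. The other vertex $v$ of this cycle lies in $Q$, because the subgraph is acyclic. Among the elements of $W$ that have an arc to $v$, let $u$ be the last in the order. Pivot on $(u,v)$.

Consider an arc $(u',v')$ of the new digraph with both ends in $(W-u)\cup(B'\setminus Q)$. If it is an arc of $D$, it respects the order. Otherwise, by Lemma 2, $(u',v)$ and $(u,v')$ are arcs of $D$. Then $u'\in W-u$ precedes $u$ by the choice of $u$, and $u$ precedes $v'$ because $(u,v')$ is an arc of the subgraph. So the new subgraph is acyclic. The induction hypothesis, applied to $W-u$ and $Q-v$, gives $|W|-1\le|Q|-1$.

*Step 2: Let $Z=(B\setminus X)\cup(B'\setminus(Y\cup Q))$. Then $D[Z\cup Y]$ has a closed walk that visits $Y$ at least once and at most $|Q|+1$ times.*

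We use induction on the rank $r$, and consider two cases.

*Case 1: $D[Z]$ is acyclic.* We have $|B\setminus X|=r-|X|>r-|Y|\ge|Q|$. Choose $W\subseteq B\setminus X$ with $|W|=|Q|+1$. By Step 1, $D[W\cup(B'\setminus Q)]$ contains a directed cycle, and this cycle lies in $D[Z\cup Y]$. It alternates between $W$ and $B'$, so it has at most $|Q|+1$ vertices in $Y$. It has at least one, because $D[Z]$ is acyclic.

*Case 2: $D[Z]$ contains a directed cycle.* Pivot on an arc $(u,v)$ of this cycle. The rank falls by one, the sets $X,Y,Q$ are unchanged, and $Z$ loses $u$ and $v$. By induction, the new digraph has a closed walk of the required kind.

Let $(u',v')$ be an arc of this walk that is not an arc of $D$. By Lemma 2, we can replace it by the arc $(u',v)$, then the path from $v$ to $u$ along the cycle, then the arc $(u,v')$. All inserted vertices lie in $Z$. After these replacements we have a closed walk in $D[Z\cup Y]$ with the same visits to $Y$.

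*Step 3: From the walk to an exchange.*

Fix a vertex $y_0\in Y$ on the walk. Among the directed cycles through $y_0$ that use only vertices of the walk, choose a shortest one,
$$y_0\to x_1\to y_1\to\dots\to x_\ell\to y_\ell=y_0 .$$
Put $U=\{x_1,\dots,x_\ell\}$ and $V=\{y_1,\dots,y_\ell\}$. Then $U\subseteq B\setminus X$, $V\subseteq B'\setminus Q$ and $1\le|V\cap Y|\le|Q|+1$.

Since the cycle is shortest, there is no arc $(x_a,y_b)$ with $1\le a<b\le\ell$. Hence the arcs $(x_a,y_a)$ form the only perfect matching from $U$ to $V$. Similarly, there is no arc $(y_{a-1},x_b)$ with $1\le a<b\le\ell$. Hence the arcs $(y_{a-1},x_a)$ form the only perfect matching from $V$ to $U$. By (F2), both $B-U+V$ and $B'-V+U$ are bases. ∎

We now apply the lemma to allocations. Given $A\in\mathcal A$, a *transfer of size $t\ge1$ from $j$ to $i$* is an allocation $A'\in\mathcal A$ that agrees with $A$ outside $\{i,j\}$ and satisfies
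$$v_i(A'_i)=v_i(A_i)+t,\qquad v_j(A'_j)=v_j(A_j)-t.$$
It raises the spending of $i$ by $t$ and lowers the spending of $j$ by $t$.

**Lemma 4.** *Let $A\in\mathcal A$ and $e_{ij}(A)\ge1$. Then there is a transfer from $j$ to $i$. If the matroid is base-orderable or the instance is waste-free, its size $t$ can be chosen so that*
$$t\le s_j(A)-s_i(A)-e_{ij}(A)+1.\tag{2}$$

*Proof.* Apply Lemma 3 with
$$B=A_i,\quad B'=A_j,\quad X=A_i\cap L_i,\quad Y=A_j\cap L_i,\quad Q=(A_j\cap L_j)\setminus L_i .$$
The hypothesis holds because $|Y|-|X|=e_{ij}(A)\ge1$. Let $t=|V\cap Y|$, and perform the exchange.

Agent $i$ gives up no good that she approves, so she gains exactly $t$. Every good in $V$ that agent $j$ approves lies in $Y$, so $j$ loses at most $t$. Since $A$ is optimal, she loses exactly $t$, and the new allocation is optimal.

If the matroid is base-orderable, we can take $t=1$, and (2) follows from (1). If the instance is waste-free, then $Y\subseteq L_j$ and spending equals utility. Hence
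$$|Q|=v_j(A_j)-|Y|=s_j(A)-s_i(A)-e_{ij}(A),$$
and (2) is the bound $t\le|Q|+1$. ∎

Call a family $\mathcal F\subseteq\mathcal A$ *closed* if, whenever $A\in\mathcal F$ and $e_{ij}(A)\ge1$, some transfer from $j$ to $i$ belongs to $\mathcal F$. By Lemma 4, the family $\mathcal A$ is closed for every matroid. We can now prove the ex-post guarantee.

**Theorem 1.** *Suppose that the matroid is base-orderable or the instance is waste-free. Then, for any number of agents, every allocation in $\mathcal A^*$ is EF1. Moreover, $\mathcal A^*$ is closed.*

*Proof.* Let $A\in\mathcal A^*$ and $e_{ij}(A)\ge1$. Take a transfer of size $t$ that satisfies (2). It lowers the sum of squared spendings by
$$2t\,\bigl(s_j(A)-s_i(A)-t\bigr)\ \ge\ 2t\,\bigl(e_{ij}(A)-1\bigr)\ \ge\ 0 .$$
Since $A$ minimizes this sum over $\mathcal A$, the decrease is zero. Thus $e_{ij}(A)=1$, and the transfer also belongs to $\mathcal A^*$. ∎

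Closedness is what the bottleneck argument needs in order to remove envy ex ante.

**Theorem 2.** *If $\mathcal F$ is closed, the outcome of Algorithm 1 is envy-free. Consequently:*

1. *Under every matroid, there is an envy-free lottery over optimal allocations.*
2. *If the matroid is base-orderable or the instance is waste-free, there is an envy-free lottery over optimal EF1 allocations.*

*Proof.* Let $y$ be the outcome, and suppose that $e_{ij}$ has positive expectation under $y$. Let $k$ be the round with $i\in S^k$. Taking expectations in (1) gives
$$\bar s_j(y)>\bar s_i(y)\ge\lambda^k .$$
Envy is integral, so some allocation $A$ in the support of $y$ has $e_{ij}(A)\ge1$. Let $A'\in\mathcal F$ be a transfer from $j$ to $i$. Obtain $y'$ from $y$ by moving a small probability $\varepsilon>0$ from $A$ to $A'$.

Agent $i$ now spends more than $\lambda^k$ in expectation. For small $\varepsilon$, so does agent $j$. Nobody else is affected. By Proposition 1, every promise in $P^k$ has level at most $\lambda^k$. So $y'$ keeps these promises and gives every agent in $S^k$ at least $\lambda^k$, with strict inequality for $i$. This contradicts Lemma 1.

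The two consequences follow by taking $\mathcal F=\mathcal A$ and, using Theorem 1, $\mathcal F=\mathcal A^*$. ∎

### 3.3 Computational Complexity

The family $\mathcal F$ may be exponentially large. The ex-post and ex-ante guarantees can nevertheless each be attained efficiently.

**Proposition 2.** *An optimal EF1 allocation can be computed in polynomial time if the matroid is base-orderable or the instance is waste-free. An envy-free lottery over optimal allocations can be computed in polynomial time under every matroid.*

*Proof.* Compute an optimal allocation and a price vector by (F3). The instance is waste-free exactly when the optimal welfare equals $|\bigcup_iL_i|$, and in that case we use the indicator prices. While some pair has $e_{ij}\ge2$, perform a transfer that satisfies (2).

Such a transfer is easy to find. In the base-orderable case, try all single swaps. In the waste-free case, a shortest path computation from each vertex of $Y$ finds a closed walk in $D[Z\cup Y]$ with the fewest positive number of visits to $Y$. We then apply Step 3 of Lemma 3.

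To bound the number of transfers, let $\Lambda=\{a-\sigma_i:i\in N,\ 1\le a\le r\}$. For $z\in\Lambda$, let $\rho(z)$ be the position of $z$ in the increasing order of $\Lambda$. Define
$$\Psi(A)=\sum_{i\in N}\ \sum_{a=1}^{v_i(A_i)}\rho(a-\sigma_i).$$
This is an integer between $0$ and $(nr)^2$. A transfer of size $t$ adds the terms for the levels $s_i+1,\dots,s_i+t$ and removes those for the levels $s_j-t+1,\dots,s_j$. By (2) and $e_{ij}\ge2$, we have $s_i+t<s_j$. Each added term is therefore smaller than the corresponding removed term, and $\Psi$ decreases. So there are at most $(nr)^2$ transfers.

For the second claim, the marginals of lotteries form the common base polytope of the two matroids from Section 2. This polytope has a polynomial-time separation algorithm (Schrijver, 2003, Chapter 41). Add the $n(n-1)$ linear constraints of envy-freeness, and require that welfare be optimal. By Theorem 2, this system is feasible. The ellipsoid method finds a solution and writes it as a convex combination of polynomially many allocations (Grötschel, Lovász and Schrijver, 1988). These allocations are optimal because their average welfare is optimal. ∎

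We do not claim a polynomial-time algorithm for the lottery in part 2 of Theorem 2, which has both guarantees at once.

### 3.4 Implementability

Under every matroid, Theorem 2 gives a lottery over complete and feasible allocations. Our proof that they can all be chosen EF1 needs transfers that are small relative to the spending gap. Without base-orderability, transfers of size one need not exist.

**Example 2.** Let $M$ be the graphic matroid of the complete graph on $\{1,2,3,4\}$. There are two agents, with $L_1=\{23,13,24\}$ and $L_2=\{14,13,24\}$. The allocation $A_1=\{12,23,34\}$, $A_2=\{13,14,24\}$ is optimal and has $e_{12}(A)=1$.

Every optimal allocation gives $23$ to agent 1 and $14$ to agent 2. Swapping one of $12,34$ with one of $13,24$ always creates a triangle, whereas swapping both pairs gives two spanning trees. So the only transfer from agent 2 to agent 1 has size $2$. Here $Q=\{14\}$, and the upper bound in Lemma 3 is attained.

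When waste is forced, the set $Q$ may contain goods of price zero, and $|Q|+1$ may exceed the right-hand side of (2). We therefore leave open whether EF1 allocations exist when the matroid is not base-orderable and the instance is not waste-free. In that case we can show that any envy beyond one good is due to wasted goods.

**Proposition 3.** *Under every matroid, some optimal allocation $A$ satisfies*
$$e_{ij}(A)\le1+|(A_j\cap L_i)\setminus L_j|\qquad\text{for all } i,j\in N.$$

*Proof.* Choose $A\in\mathcal A$ that minimizes $\sum_iv_i(A_i)^2$, and suppose that the inequality fails for $i,j$. Put $X=A_i\cap L_i$, $Y=A_j\cap L_i\cap L_j$ and $Q=(A_j\cap L_j)\setminus L_i$. Then $|Y|\ge|X|+2$.

Apply Lemma 3 to $A_i$ and $A_j$, and let $t=|V\cap Y|$. Agent $i$ gains at least $t$ and agent $j$ loses at most $t$. By optimality, the exchange is a transfer of size $t$. Now
$$t\le|Q|+1<|Y|+|Q|-|X|=v_j(A_j)-v_i(A_i),$$
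so the transfer lowers the sum of squared utilities. This is a contradiction. ∎

## 4 Applications

We close with four settings covered by our results.

### 4.1 Nested Quotas and Matching Constraints

Upper quotas on a nested family of sets, such as daily and weekly limits on shifts, define a laminar matroid. Requiring that a bundle can be matched to a set of slots defines a transversal matroid. Both are gammoids, and gammoids are base-orderable (Brualdi, 1971). Theorems 1 and 2 therefore apply to these constraints with any number of agents.

### 4.2 Chores

Suppose that agent $i$ has cost $c_i(g)\in\{0,1\}$ for each item $g$. Let $L_i$ consist of the items that cost her nothing, together with all the dummies. The arguments of Section 3 hold for arbitrary approval sets on the padded ground set. Every padded bundle has $r$ elements, so $c_i(A_j)=r-v_i(A_j)$.

Thus optimal allocations minimize total cost, and $e_{ij}\le1$ says that agent $i$ has no envy after dropping at most one of her chores. All our results carry over.

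### 4.3 Two-Valued Utilities

Suppose that $|E|=nr$ before any padding, and that agent $i$ values each good at either $a_i$ or $b_i$, where $a_i>b_i\ge0$. Let $L_i$ be the set of her high-valued goods. Her utility for a base $B$ is $b_ir+(a_i-b_i)v_i(B)$.

If $e_{ij}=1$, her envy equals $a_i-b_i$, and it disappears when a high-valued good is removed from $A_j$. Under base-orderable matroids, Theorem 2 thus gives a lottery that is envy-free and Pareto efficient ex ante and EF1 ex post for these utilities.

### 4.4 Widely Approved Goods under Arbitrary Matroids

Seymour (1998) proved the following. If the ground set of a matroid can be partitioned into $q$ independent sets and every element has a list of at least $q$ colors, then the elements can be colored from their lists so that every color class is independent.

Suppose that $E$ can be partitioned into $q\le n$ independent sets, and that each good is approved either by at least $q$ agents or by nobody. Give a good of the first kind the list of agents who approve it, and give a good of the second kind the list $N$. The resulting coloring is an allocation as in Definition 4, so the instance is waste-free. Theorems 1 and 2 then apply under every matroid. The case $q=n$ is that of identical dichotomous preferences, for which EF1 follows from Akrami et al. (2026).
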